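\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[A short proof of the Lefschetz (1,1) Theorem]
{A short proof of the Lefschetz (1,1)-Theorem for normal projective
complex varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

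For a projective variety $X$ over $\C$, with analytic space $X_{an}$,
write $\NS(X)$ for the image of the Chern class map
$c_1:\Pic(X)\to H^2(X_{an},\Z)$. A class $\alpha\in\NS(X)$ satisfies two
conditions. Its complexification $\alpha_{\C}$ lies in the step $F^1$ of
Deligne's Hodge filtration, and $\alpha$ is {\em Zariski locally
trivial}, that is, it restricts to zero on each member of some Zariski
open cover of $X$. As in [BiS], we denote the group of Zariski locally
trivial classes by $H^1(X,\cH^1_X)\subset H^2(X_{an},\Z)$.

When $X$ is non-singular, either condition characterizes $\NS(X)$; for the
first, this is Lefschetz's theorem on $(1,1)$ classes. Bloch asked whether
the first condition still suffices for singular $X$ [J, Appendix A].
Barbieri-Viale and Srinivas [BS] showed that neither condition suffices
alone, and asked whether the two together do. Biswas and Srinivas gave the
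following answer, which we call the Main Theorem.

\begin{thm}[{[BiS, Theorem 1.1]}]\label{main}
If $X$ is a normal projective variety over $\C$, then
\[\NS(X)=\{\alpha\in H^1(X,\cH^1_X)\mid
\alpha_{\C}\in F^1H^2(X_{an},\C)\}.\]
\end{thm}

Their proof uses constructible sheaves to build two 1-motives, one from
Hodge theory and one from Picard groups, and shows that the two are
isogenous. Barbieri-Viale, Rosenschon and Srinivas [BRS] found a second
proof, valid for complete seminormal varieties. It rests on the Picard
group and the Lefschetz 1-motive of a smooth hypercovering, and on a
further geometric argument. Among later results, Arapura [A] describes all
integral classes in $F^1H^2$ by motivic cohomology, and Shuddhodan and
Srinivas [SS] prove an analogue of the Main Theorem over finite fields.

We show here that the proof of Kodaira and Spencer [KS] for non-singular
varieties needs only one additional idea. By the exponential sequence, the
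problem is to show that $\alpha$ vanishes in $H^2(X_{an},\cO)$. It does
vanish in $H^2(Y_{an},\cO)$ for a resolution $\pi:Y\to X$, but the map
between these groups has a kernel, which comes from the global sections of
$R^1\pi_*\cO_Y$. The idea is to take cohomology relative to the
{\em disjoint union} $U=\coprod U_i$ of a Zariski open cover on which
$\alpha$ vanishes. A section which is zero on every $U_i$ is zero, so in
relative cohomology this kernel disappears. On the other hand, $\alpha$
lifts to $F^1$ of the relative cohomology, by strictness. These two
observations prove the Theorem.

No 1-motives, Picard varieties or constructible sheaves occur, and no
result of [BiS] or [BRS] is assumed. The tools are resolution of
singularities, Zariski's Main Theorem, GAGA, and the basic properties of
the mixed Hodge structure on relative cohomology, which are stated in \S3.
The closest precedent is in [BiS, \S3], where strictness for the
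{\em weight} filtration is used to lift a multiple of a class to the
cohomology of $X$ relative to one $U_i$ at a time. We use the Hodge
filtration instead, treat all the $U_i$ at once, and pass to coefficients
in $\cO$.

The proof of the Main Theorem is complete at the end of \S4. In \S5 we
check that the same argument gives the theorem of [BRS].

\section{Some preliminaries}

Varieties are reduced separated schemes of finite type over $\C$, possibly
reducible. From now on, sheaves and cohomology are taken in the analytic
topology unless we say otherwise, and we drop the subscript $an$. In
particular, $\cO$ and $\Omega^p$ are the sheaves of holomorphic functions
and forms.

\subsection{Relative cohomology}

For a bounded below complex $K$ of abelian sheaves on a space $X$, let
$C(X,K)$ be the total complex of global sections of its Godement
resolution. Let $u:U\to X$ be a continuous map, {\em not necessarily
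injective}. A complex $K'$ on $U$ and a map $u^{-1}K\to K'$ define
relative cohomology groups
\[H^n(X,U;K,K')=H^n\bigl(\Cone(C(X,K)\to C(U,K'))[-1]\bigr)\]
(see [D2, \S6.3]). We omit $K'$ when it is $u^{-1}K$, or when $K$ and $K'$
have the same name, as with $\cO$ or $\Omega^{\bullet}$. The two
conventions agree when $U$ is a disjoint union of open subsets of $X$.
There is a long exact sequence
\begin{equation}\label{les}
\cdots\to H^{n-1}(U,K')\to H^n(X,U;K,K')\to H^n(X,K)\to H^n(U,K')\to\cdots.
\end{equation}
It is functorial in the coefficients, and for commutative squares of
spaces. A short exact sequence of coefficients gives a long exact sequence
of relative cohomology groups.

\subsection{A lemma on open covers}

Let $\{U_i\}$ be a finite open cover of a space $X$, and let
$U=\coprod_iU_i\to X$ be the natural map.

\begin{lemma}\label{cover}
If $K$ is a complex of sheaves on $X$ in degrees $\geq0$, with cohomology
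sheaves $\cH^q(K)$, then
\[H^2(X,U;\cH^0(K))\to H^2(X,U;K)\]
is injective.
\end{lemma}

\begin{proof}
Let $Q=K/\cH^0(K)$. It suffices to show that $H^1(X,U;Q)=0$. Since
$\cH^q(Q)=0$ for $q\leq0$, we have $H^0(W,Q)=0$ and
$H^1(W,Q)=\Gamma(W,\cH^1(Q))$ for every open $W\subset X$. So
(\ref{les}) gives
\[H^1(X,U;Q)=\ker\Bigl(\Gamma(X,\cH^1(Q))\to
\bigoplus_i\Gamma(U_i,\cH^1(Q))\Bigr).\]
This is zero, because the $U_i$ cover $X$.
\end{proof}

\begin{cor}\label{inj}
Let $\pi:Y\to X$ be continuous, and put $V=\coprod_i\pi^{-1}(U_i)$. For
any abelian sheaf $\cG$ on $Y$, the pull-back
\[\pi^*:H^2(X,U;\pi_*\cG)\to H^2(Y,V;\cG)\]
is injective.
\end{cor}

\begin{proof}
Let $K$ be the direct image under $\pi$ of the Godement resolution of
$\cG$. Then $\cH^0(K)=\pi_*\cG$. The terms of $K$ are flasque, and its
sections over $X$ and $U$ form the complexes $C(Y,\cG)$ and $C(V,\cG)$.
Hence $H^2(X,U;K)=H^2(Y,V;\cG)$, and $\pi^*$ is the map of
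Lemma~\ref{cover}.
\end{proof}

\section{An exact sequence of mixed Hodge structures}

Here is all that we need from mixed Hodge theory. Part (iii) is the
definition of the Hodge filtration in the non-singular case.

\begin{thm}[Deligne]\label{deligne}
\
\begin{enumerate}
\item[(i)] For any morphism of varieties $U\to X$, the groups
$H^n(X,U;\Z)$ carry mixed Hodge structures, functorial for commutative
squares. With coefficients $\Z$, the sequence {\rm(\ref{les})} is an exact
sequence of mixed Hodge structures {\rm[D2, (8.3.8), (8.3.9)]}.
\item[(ii)] A morphism $f:H\to H'$ of mixed Hodge structures is strict:
$f(F^pH_{\C})=f(H_{\C})\cap F^pH'_{\C}$ {\rm[D1, (2.3.5)]}.
\item[(iii)] Let $V\to Y$ be a morphism of non-singular varieties, with
$Y$ complete. Let $\overline V$ be a non-singular completion of $V$ to
which the morphism extends, such that $D=\overline V-V$ is a normal
crossing divisor. Then $F^pH^n(Y,V;\C)$ is the image of the restriction
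map
\[H^n\bigl(Y,\overline V;\Omega^{\geq p}_Y,
\Omega^{\geq p}_{\overline V}(\log D)\bigr)\to
H^n(Y,V;\Omega^{\bullet})=H^n(Y,V;\C)\]
{\rm[D2, \S8.1, (8.3.8)]}.
\end{enumerate}
\end{thm}

\begin{lemma}\label{smooth}
Let $V\to Y$ be a morphism of non-singular varieties, with $Y$ complete.
Then the map $H^n(Y,V;\C)\to H^n(Y,V;\cO)$ induced by $\C\subset\cO$ is
zero on $F^1$.
\end{lemma}

\begin{proof}
A completion $\overline V$ as in (iii) exists by Hironaka's theorem [Hi].
By (iii), every element of $F^1$ comes from $H^n(Y,V;\Omega^{\geq1})$.
The inclusion $\C\subset\cO$ factors as $\C\to\Omega^{\bullet}\to\cO$,
and the second arrow is zero on $\Omega^{\geq1}$.
\end{proof}

\section{Proof of the Main Theorem}

We first prove a statement about classes with complex coefficients.

\begin{prop}\label{key}
Let $X$ be a normal projective variety, and let $a\in F^1H^2(X,\C)$
restrict to zero on each member of a finite Zariski open cover $\{U_i\}$.
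Then $a$ maps to zero in $H^2(X,\cO)$.
\end{prop}

\begin{proof}
Let $\pi:Y\to X$ be a resolution of singularities, and put
$U=\coprod_iU_i$ and $V=\coprod_i\pi^{-1}(U_i)$. As $X$ is normal,
Zariski's Main Theorem and GAGA [G, XII, 4.2] give
\begin{equation}\label{zmt}
\pi_*\cO_Y=\cO_X.
\end{equation}
Consider the commutative diagram
\begin{equation}\label{diag}
\begin{CD}
H^2(X,\C) @<<< H^2(X,U;\C) @>{\pi^*}>> H^2(Y,V;\C)\\
@VVV @VVV @VVV\\
H^2(X,\cO) @<<< H^2(X,U;\cO) @>{\pi^*}>> H^2(Y,V;\cO).
\end{CD}
\end{equation}
Since $a$ vanishes on $U$, it is in the image of $H^2(X,U;\C)$. By
Theorem~\ref{deligne}(i) and (ii), it has a lift $b\in F^1H^2(X,U;\C)$.
Then $\pi^*b\in F^1H^2(Y,V;\C)$, so $\pi^*b$ maps to zero in
$H^2(Y,V;\cO)$, by Lemma~\ref{smooth}. The lower $\pi^*$ is injective, by
(\ref{zmt}) and Corollary~\ref{inj}. Hence $b$ maps to zero in
$H^2(X,U;\cO)$, and so $a$ maps to zero in $H^2(X,\cO)$.
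\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By GAGA [G, XII, 4.4], we have $\Pic(X)=H^1(X,\cO^*)$. The exponential
sequence therefore gives
\begin{equation}\label{exp}
\NS(X)=\ker\bigl(H^2(X,\Z)\to H^2(X,\cO)\bigr),
\end{equation}
and the map on the right factors through $H^2(X,\C)$. If
$\alpha\in H^1(X,\cH^1_X)$ and $\alpha_{\C}\in F^1$, then
Proposition~\ref{key}, applied to $\alpha_{\C}$, shows that
$\alpha\in\NS(X)$.

Conversely, a line bundle is trivial on some Zariski open cover, so its
Chern class lies in $H^1(X,\cH^1_X)$. The group $\Pic(X)$ is generated by
very ample bundles, whose Chern classes are pulled back from projective
spaces. As $H^2(\P^N,\C)=F^1H^2(\P^N,\C)$, these classes lie in $F^1$.
\end{proof}

\section{The seminormal case}

Normality was used only through (\ref{zmt}). The example in [BiS, \S5]
shows that it cannot simply be dropped. It can, however, be weakened, if
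the resolution is replaced by a hypercovering; we take this device, and
the formula (\ref{sn}) below, from [BRS, \S4]. Recall that a complex
variety $X$ is {\em seminormal} if every finite bijective morphism of
varieties $X'\to X$ is an isomorphism.

\begin{thm}[{[BRS, Theorem 1]}]
The conclusion of Theorem~\ref{main} holds for every complete seminormal
variety $X$ over $\C$.
\end{thm}

\begin{proof}
Let $\{U_i\}$ be a finite Zariski open cover of $X$, and
$U=\coprod_iU_i$. Choose a proper hypercovering $\pi:Y_{\bullet}\to X$
with all $Y_n$ non-singular [D2, \S6.2]. By applying Hironaka's theorem at
each step of its construction, we may assume the following: if a component
of $Y_n$ meets $\pi_n^{-1}(U_i)$, then the complement of $\pi_n^{-1}(U_i)$
in that component is a normal crossing divisor (possibly empty).

Put $V_n=\coprod_i\pi_n^{-1}(U_i)$, and let $\overline V_n$ be the
disjoint union, over $i$, of the closures of $\pi_n^{-1}(U_i)$ in $Y_n$.
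Then $\overline V_{\bullet}$ is a non-singular simplicial completion of
$V_{\bullet}$ with normal crossing boundary, and it maps to $Y_{\bullet}$.
Deligne establishes Theorem~\ref{deligne}(i) and (iii) for simplicial
varieties, in the places cited. So Lemma~\ref{smooth} holds for
$V_{\bullet}\to Y_{\bullet}$, with the same proof.

Next we check that
\begin{equation}\label{sn}
\cO_X=\ker\bigl(d_0^*-d_1^*:\pi_{0*}\cO_{Y_0}\to\pi_{1*}\cO_{Y_1}\bigr),
\end{equation}
where $d_0,d_1$ are the face maps. By GAGA we may do this with algebraic
sheaves. The kernel $\cA$ is a coherent sheaf of reduced $\cO_X$-algebras,
so $X'=\Spec\cA$ is a variety finite over $X$. The map $Y_0\to X'$ is
proper and dominant, hence surjective. Two points of $Y_0$ over the same
point of $X$ are the two faces of a point of $Y_1$, so they have the same
image in $X'$. Since $Y_0\to X$ is also surjective, $X'\to X$ is
bijective. By seminormality, $\cA=\cO_X$.

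Now let $K=R\pi_*\cO_{Y_{\bullet}}$ be the total complex of the direct
images of the Godement resolutions of the $\cO_{Y_n}$. Then
$\cH^0(K)=\cO_X$ by (\ref{sn}), and
$H^2(X,U;K)=H^2(Y_{\bullet},V_{\bullet};\cO)$. By Lemma~\ref{cover}, the
map $H^2(X,U;\cO)\to H^2(Y_{\bullet},V_{\bullet};\cO)$ is injective. The
chase in (\ref{diag}), with $(Y_{\bullet},V_{\bullet})$ in place of
$(Y,V)$, thus proves Proposition~\ref{key} for $X$. Formula (\ref{exp})
holds for any complete variety, so every Zariski locally trivial integral
class whose complexification is in $F^1$ lies in $\NS(X)$.

Conversely, $\alpha\in\NS(X)$ is Zariski locally trivial, as before. It
vanishes in $H^2(X,\cO)$, and hence in $H^2(Y_{\bullet},\cO)$. So
$\alpha_{\C}\in H^2(X,\C)=H^2(Y_{\bullet},\Omega^{\bullet})$ comes from
$H^2(Y_{\bullet},\Omega^{\geq1})$, whose image is by definition
$F^1H^2(X,\C)$.
\end{proof}

\begin{thebibliography}{BRS}

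\bibitem[A]{A} D. Arapura, {\em A Lefschetz $(1,1)$ theorem for singular
varieties}, arXiv:1605.00587.

\bibitem[BRS]{BRS} L. Barbieri-Viale, A. Rosenschon and V. Srinivas,
{\em The N\'eron-Severi group of a proper seminormal complex variety},
Math. Z. {\bf 261} (2009), 261--276; arXiv:math/0511558.

\bibitem[BS]{BS} L. Barbieri-Viale and V. Srinivas, {\em The
N\'eron-Severi group and the mixed Hodge structure on $H^2$}, J. Reine
Angew. Math. {\bf 450} (1994), 37--42.

\bibitem[BiS]{BiS} J. Biswas and V. Srinivas, {\em A Lefschetz $(1,1)$
theorem for normal projective complex varieties}, Duke Math. J. {\bf 101}
(2000), 427--458; arXiv:math/9904086.

\bibitem[D1]{D1} P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math.
I.H.\'E.S. {\bf 40} (1971), 5--57.

\bibitem[D2]{D2} P. Deligne, {\em Th\'eorie de Hodge III}, Publ. Math.
I.H.\'E.S. {\bf 44} (1974), 5--77.

\bibitem[G]{G} A. Grothendieck, {\em Rev\^etements \'etales et groupe
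fondamental (SGA 1)}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem[Hi]{Hi} H. Hironaka, {\em Resolution of singularities of an
algebraic variety over a field of characteristic zero I, II}, Ann. of
Math. {\bf 79} (1964), 109--326.

\bibitem[J]{J} U. Jannsen, {\em Mixed motives and algebraic $K$-theory},
Lecture Notes in Math. {\bf 1400}, Springer, 1990.

\bibitem[KS]{KS} K. Kodaira and D. C. Spencer, {\em Groups of complex line
bundles over compact K\"ahler varieties} and {\em Divisor class groups on
algebraic varieties}, Proc. Nat. Acad. Sci. U.S.A. {\bf 39} (1953),
868--877.

\bibitem[SS]{SS} K. V. Shuddhodan and V. Srinivas, {\em N\'eron--Severi
groups of proper schemes over finite fields}, arXiv:2607.11777.

\end{thebibliography}

\end{document}
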